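\documentclass[12pt,amsmath,amssymb,aip]{revtex4}
\begin{document}

\title{A size-independent limit on the persistence of global power fluctuations in electroconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power dissipated by an electroconvecting liquid crystal has been reported to oscillate coherently for very long times, although the defects that produce the signal appear to be spatially uncorrelated. We prove two inequalities, valid for nonlinear Langevin dynamics at any noise strength, that limit how long such an oscillation can last. For noisy cells coupled by a large-scale flow and by weak short-range forces, the limit is linear in the largest eigenvalue of the equal-time spatial covariance and does not otherwise grow with the sample area. The known bounds based on dissipation grow in proportion to the area. A solvable model shows that the linear law is optimal, and that the usual evidence for spatial disorder is inconclusive: its power has exactly the variance of independent defects, yet stays coherent for a time proportional to the area.
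\end{abstract}

\maketitle

How much a global signal reveals about the local excitations that produce it is a long-standing question for driven systems. Two properties of such a signal are easy to record. The growth of its variance with system size is usually read as a measure of correlation in space, and the decay of its autocorrelation measures correlation in time. Far from equilibrium it is not obvious that either constrains the other.

Electroconvection (EC) in a nematic liquid crystal poses the question sharply. Slightly above onset, dislocations are repeatedly created and annihilated in the roll pattern. T\'oth-Katona, Cressman, Goldburg and Gleeson \cite{toth03} traced the fluctuations of the dissipated power $P(t)$ to these defects. They found a variance $\sigma_P^2$ proportional to the sample area $A$, and inferred that the defects are spatially uncorrelated. They also found that the autocorrelation of $P$ oscillates, at a frequency $f^*$ equal to the inverse defect lifetime, throughout runs of tens of thousands of periods. They proposed that a large-scale flow supplies coherence in time while short-range forces keep the defects disordered in space.

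The distribution of $P$ at low drive was later found to be Gaussian, which was read as further evidence of independent sources \cite{toth03b}. Narumi {\em et al.} \cite{narumi16} observed that the layer divides into areas, each hosting a pair of defects that is created and annihilated again and again. The oscillation they measured optically is damped, and they left open why that of $P$ is not. We know of no quantitative theory of the persistence time. The closest general results bound coherence by entropy production \cite{ober22,sant25,naga25,gu26,zheng26}. That quantity is proportional to $A$ whether or not the defects are correlated, so these bounds cannot tell the two cases apart.

In this Letter we replace entropy production by a quantity that counts only the fluctuating part of the long-range coupling. It stays finite as $A\to\infty$ when the sources of the flow are spatially uncorrelated. It follows, for a broad class of Langevin models, that a large-scale flow can prolong the oscillation only in proportion to the spatial correlation present. We then give a model that combines $\sigma_P^2\propto A$, a nearly Gaussian distribution, a frequency equal to the defect cycling rate, and a persistence time proportional to $A$. The work is analytical, and the Langevin description of EC is an assumption.

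We divide the layer into $N\propto A$ cells, which may be thought of as the areas seen in Ref.~\cite{narumi16}. Each cell carries a finite number of variables, such as the phase of its creation/annihilation cycle. The collection $X$ of all variables obeys
\begin{equation}
dX=F(X)\,dt+\sqrt{2D}\,dW .
\label{sde}
\end{equation}
The independent white noises represent unresolved small-scale motion, and the variables are scaled to share one noise strength $D>0$. The drift $F$ is smooth and otherwise arbitrary. To avoid boundary terms every variable is taken to be periodic; a bounded amplitude can be placed in a large periodic box. There is then a unique stationary density $\rho$, which is smooth and positive, and $\langle\cdot\rangle$ denotes stationary averages. The power may be any smooth nonconstant function of $X$. We write $p=(P-\langle P\rangle)/\sigma_P$, $g(t)=\langle p(0)p(t)\rangle$ and $\kappa=\langle p^4\rangle$. For Gaussian fluctuations $\kappa=3$.

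We compare Eq.~(\ref{sde}) with a reference dynamics having the same noise and any other smooth drift $F^0$. For EC, the reference will be the same layer with its large-scale flow held at the mean value. The reference may itself oscillate and dissipate. Let $\rho_0$ be its stationary density, $\langle\cdot\rangle_0$ the corresponding average, and $v=F^0-D\nabla\ln\rho_0$, so that $\nabla\cdot(\rho_0v)=0$. Two numbers describe the comparison. The first is
\begin{equation}
h=\frac{\langle|b|^2\rangle}{4D},\qquad b=F-F^0,
\label{h}
\end{equation}
which is the relative entropy per unit time between the two ensembles of trajectories. The second is the smallest $Q$ for which
\begin{equation}
\bigl|\langle\bar\psi\,v\cdot\nabla\psi\rangle_0\bigr|\le Q\,D\,\langle|\nabla\psi|^2\rangle_0
\label{sector}
\end{equation}
holds for all smooth complex $\psi$. This is the sector condition of Markov process theory \cite{klo12}. It implies that no mode of the reference has a ratio of angular frequency to damping rate above $Q$.

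Our main result is that, for every reference and every $t>0$,
\begin{equation}
t^2\,\dot g(t)^2\le(1+Q^2)(1+\kappa)\left(2ht+\tfrac12\ln2\right).
\label{main}
\end{equation}
A companion inequality applies to any smooth complex observable with $|z|\le1$, for example the clipped power $\tanh p$. With $C(t)=\langle\bar z(0)z(t)\rangle$ and $\Gamma=D\langle|\nabla z|^2\rangle=-{\rm Re}\,\dot C(0)$, it reads
\begin{equation}
\int_0^\infty|\dot C(t)|^2\,dt\le2(1+Q^2)\bigl(\sqrt h+\sqrt\Gamma\bigr)^2\,{\rm Var}\,z .
\label{sharp}
\end{equation}
For a weakly damped oscillation the left side is proportional to the coherence time. We shall see that the factor 2 cannot be reduced. Neither inequality assumes weak noise, linearity or any symmetry, and neither contains $N$.

In the proofs we choose the unit of time so that $D=1$, and write ${\cal L}=\nabla^2+F\cdot\nabla$. The first step bounds how fast an average can change. Let $\mu$ be any smooth positive probability density, let $r=\mu/\rho_0$, and let $u$ be smooth and real. Integration by parts gives
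\begin{equation}
\int\mu\,{\cal L}u=\int\mu\,v\cdot\nabla u+\int\mu\,(b-\nabla\ln r)\cdot\nabla u .
\label{split}
\end{equation}
Applying the Schwarz inequality to the first term would introduce $|v|^2$, which is extensive. We instead insert $\psi=\sqrt r\,e^{iku}$, with $k>0$, in Eq.~(\ref{sector}). Since $\int\rho_0\,v\cdot\nabla r=0$, this gives
\[
k\left|\int\mu\,v\cdot\nabla u\right|\le Q\int\mu\left(\tfrac14|\nabla\ln r|^2+k^2|\nabla u|^2\right).
\]
Optimizing $k$ bounds the first term of Eq.~(\ref{split}) by $Q\,(\int\mu|\nabla\ln r|^2)^{1/2}(\int\mu|\nabla u|^2)^{1/2}$. The Schwarz inequality, applied to the second term and then to the sum, yields
\begin{equation}
\left|\int\mu\,{\cal L}u\right|^2\le(1+Q^2)\,R(\mu)\int\mu|\nabla u|^2,\qquad
R(\mu)=\int\mu\left(|\nabla\ln r|^2+|b-\nabla\ln r|^2\right).
\label{speed}
\end{equation}
The same holds for complex $u$, as one sees by taking the real part of $u$ times a suitable constant phase. The stationary value of $R$ follows from Eq.~(\ref{split}) with $\mu=\rho$ and $u=\ln r$. The left side and the term in $v$ both vanish, so $\nabla\ln r$ and $b-\nabla\ln r$ are orthogonal. Hence
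\begin{equation}
R(\rho)=\langle|b|^2\rangle=4h .
\label{pyth}
\end{equation}

The second step turns a correlation function into an average of this kind. Start in the stationary state and take a reading $Y$ of the initial value of the observable, with an independent Gaussian error. Let $\mu_t^Y$ be the density of $X_t$ given $Y$, and let ${\sf E}$ denote the average over all randomness. Then ${\sf E}\mu_t^Y=\rho$, and therefore ${\sf E}[\mu_t^Y\nabla\ln(\mu_t^Y/\rho)]=0$ at every point. If we write $\ln r=\ln(\rho/\rho_0)+\ln(\mu_t^Y/\rho)$ in $R$, the cross terms average to zero, and Eq.~(\ref{pyth}) gives
\begin{equation}
{\sf E}R(\mu_t^Y)=4h+2{\cal I}(t),\qquad
{\cal I}(t)={\sf E}\int\mu_t^Y\,\bigl|\nabla\ln(\mu_t^Y/\rho)\bigr|^2 .
\label{reading}
\end{equation}
By the $H$ theorem for the Fokker-Planck equation, ${\cal I}=-dM/dt$, where $M(t)={\sf E}\int\mu_t^Y\ln(\mu_t^Y/\rho)\ge0$ is the mutual information between $Y$ and $X_t$.

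To prove Eq.~(\ref{main}), take $Y=p(X_0)+\xi$ with $\xi$ a standard normal variable. Because $Y$ has variance 2 and a Gaussian maximizes entropy at fixed variance, $M(0)\le\frac12\ln2$. Thus $\int_0^t{\sf E}R(\mu_{t'}^Y)\,dt'\le4ht+\ln2$. Put $u_t=e^{t{\cal L}}p$. Since ${\cal L}$ commutes with the evolution,
\[
\dot g(t)={\sf E}\bigl[Y\,({\cal L}u_t)(X_0)\bigr]={\sf E}\Bigl[Y\int\mu_{t'}^Y\,{\cal L}u_{t-t'}\Bigr]
\qquad(0\le t'\le t).
\]
We integrate over $t'$ and use Eq.~(\ref{speed}) and the Schwarz inequality:
\[
t^2\dot g(t)^2\le(1+Q^2)(4ht+\ln2)\;{\sf E}\Bigl[Y^2\int_0^t|\nabla u_{t-t'}(X_{t'})|^2\,dt'\Bigr].
\]
It\^o's formula gives $p(X_t)-u_t(X_0)=\sqrt2\int_0^t\nabla u_{t-t'}(X_{t'})\cdot dW_{t'}$. The last average therefore equals $\frac12{\sf E}[Y^2(p(X_t)-u_t(X_0))^2]$. As $u_t(X_0)$ is the mean of $p(X_t)$ given $X_0$ and $Y$, this is at most
\[
\tfrac12{\sf E}[Y^2p(X_t)^2]=\tfrac12\bigl\langle(1+p(0)^2)\,p(t)^2\bigr\rangle\le\tfrac12(1+\kappa).
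\]
This proves Eq.~(\ref{main}).

For Eq.~(\ref{sharp}) take $Y=z(X_0)+\delta\xi$, where $\delta>0$ and $\xi$ is a circular complex Gaussian with ${\sf E}|\xi|^2=1$. The density of $Y$ given $X_0$ is proportional to $\exp(-|Y-z|^2/\delta^2)$, so ${\cal I}(0)=2\Gamma/\delta^2$. Also ${\sf E}[\,|Y|^2\,|X_0]\le1+\delta^2$. With $u_t=e^{t{\cal L}}z$ we have $\dot C(t)={\sf E}[\bar Y\int\mu_0^Y{\cal L}u_t]$, and Eqs.~(\ref{speed}) and (\ref{reading}) give
\[
|\dot C(t)|^2\le4(1+Q^2)(h+\Gamma/\delta^2)(1+\delta^2)\,\langle|\nabla u_t|^2\rangle .
\]
The infimum of $(h+\Gamma/\delta^2)(1+\delta^2)$ is $(\sqrt h+\sqrt\Gamma)^2$. Finally $d\langle|u_t|^2\rangle/dt=-2\langle|\nabla u_t|^2\rangle$ and $u_t\to\langle z\rangle$, so the last factor integrates to $\frac12{\rm Var}\,z$. This proves Eq.~(\ref{sharp}).

These inequalities are useful because $Q$ need not grow with the sample. Suppose first that the cells of the reference are independent, with arbitrary internal dynamics. For a single cell $Q$ is finite: we may replace $\bar\psi$ by $\bar\psi-\langle\bar\psi\rangle_0$ in Eq.~(\ref{sector}) and then use the Schwarz and Poincar\'e inequalities. For $N$ cells, we apply the single-cell inequality to each cell with the others held fixed, average, and add. Thus $Q$ is at most the largest single-cell value, however many cells there are.

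Short-range forces can be included as well. Let each cell be described by one phase $\theta_j$ of period $2\pi$, and let $[a]=\sum_n|\hat a(n)|$ be the sum of the moduli of the Fourier coefficients of a function $a(\theta)$. Put $\Phi=\ln\rho_0$, $s=\max_j[\partial_j\Phi]$ and $V=\max_j[v_j]$. We claim that, with $D$ restored,
\begin{equation}
Q\le\frac{V}{D(1-s)}\qquad\mbox{whenever }s<1 .
\label{crit}
\end{equation}
To see this, set $D=1$ and $q=V/(1-s)$; the case $V=0$ is trivial. The elliptic operators ${\cal H}_\pm=-\nabla^2-\nabla\Phi\cdot\nabla\pm(i/q)\,v\cdot\nabla$ are self-adjoint with weight $\rho_0$, and $Q\le q$ precisely when neither has a negative eigenvalue. Each has the form $-\nabla^2+\sum_je_j\partial_j$ with $[e_j]\le s+V/q=1$. If ${\cal H}_\pm\psi=-\lambda\psi$ with $\lambda>0$, then $\psi$ is smooth, and summing the moduli of the Fourier coefficients gives
\[
\sum_n(|n|^2+\lambda)|\hat\psi(n)|\le\sum_n\sum_j|n_j|\,|\hat\psi(n)| .
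\]
Since $\sum_j|n_j|\le|n|^2$ for integers, $\psi=0$, and Eq.~(\ref{crit}) follows.

For free phases rotating at the rate $\omega$, Eq.~(\ref{crit}) gives $Q\le\omega/D$, and $\psi=e^{i\theta_1}$ shows that this is an equality. If neighbors on a square lattice also exert forces $J_0\sin(\theta_k-\theta_j)$, then $\Phi$ is the sum of $(J_0/D)\cos(\theta_k-\theta_j)$ over bonds, up to a constant, and $v_j=\omega$. Hence $Q\le\omega/(D-4|J_0|)$ for $|J_0|<D/4$.

Weak forces of any form are covered too, even when $\rho_0$ is unknown. Let $F^0_j=\omega_j+a_j(\theta)$, where $|\omega_j|\le\omega$ and the $a_j$ are real trigonometric polynomials. The strength of the terms involving any one cell is measured by
\[
\beta=\max_i\sum_{(j,n):\ j=i\ {\rm or}\ n_i\ne0}\max(1,|n_j|)\,|\hat a_j(n)| ,
\]
which is independent of $N$ for a given short-range force law. Then
\begin{equation}
Q\le\frac{6\,\omega}{5D}+\frac3{10}\qquad\mbox{whenever }\beta\le D/12 .
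\label{weak}
\end{equation}

To prove this we solve for $\Phi$ by iteration, in the manner of Kirkwood and Thomas \cite{kirk83}. With $D=1$, stationarity of $e^\Phi$ means
\begin{equation}
\Bigl(-\nabla^2+\sum_j\omega_j\partial_j\Bigr)\Phi=|\nabla\Phi|^2-a\cdot\nabla\Phi-\nabla\cdot a .
\label{phi}
\end{equation}
On real functions of zero mean use the norm $\|\Phi\|=\max_i\sum_{n:\,n_i\ne0}|n|^2|\hat\Phi(n)|$, and let $|\cdot|_*$ be the same expression without the factor $|n|^2$. The operator on the left has a symbol of modulus at least $|n|^2$. Its inverse on the modes $n\neq0$ therefore has norm at most one from $|\cdot|_*$ to $\|\cdot\|$. A product of two Fourier modes depends on $\theta_i$ only if one of the factors does. Treating these two cases separately, and using $\sum_j|n_j|\le|n|^2$ and $[\partial_j\Phi]\le\|\Phi\|$, we obtain
\[
|\nabla\Phi\cdot\nabla\Psi|_*\le2\|\Phi\|\,\|\Psi\|,\qquad
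|a\cdot\nabla\Phi|_*\le2\beta\|\Phi\|,\qquad
|\nabla\cdot a|_*\le\beta .
\]
For $\beta\le1/12$ the iteration maps the ball $\|\Phi\|\le1/6$ into itself, because $\frac2{36}+\frac2{72}+\frac1{12}=\frac16$. It contracts distances there by a factor at most $\frac46+\frac2{12}=\frac56$. The fixed point is twice continuously differentiable and solves Eq.~(\ref{phi}) up to an additive constant. Multiplying by $e^\Phi$ and integrating shows that the constant is zero, so $\rho_0\propto e^\Phi$. Now $s\le1/6$ and $V\le\omega+\beta+s\le\omega+1/4$, and Eq.~(\ref{crit}) gives Eq.~(\ref{weak}).

We can now examine the mechanism proposed in Ref.~\cite{toth03}. Let cell $k$ force the flow with a strength $S_k(X)$, and let the flow at cell $j$ be $U_j=\sum_kG_{jk}S_k$. We call the flow large-scale if $\sum_{jk}|G_{jk}|^2\le1$. This holds for a sample-wide circulation, where $|G_{jk}|\le1/N$. The drift $F_j(X,U_j)$ of cell $j$ may depend nonlinearly on $U_j$, with Lipschitz constant $\Lambda$. As reference we take $F_j^0=F_j(X,\langle U_j\rangle)$, which retains all the short-range forces.

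Let $K$ be the largest eigenvalue of the equal-time covariance matrix of the $S_k$ in the actual system. In a homogeneous sample $K$ is the maximum of their static structure factor. In general $K\le\max_j\sum_k|{\rm Cov}(S_j,S_k)|$, so $K$ stays bounded when pair correlations are short-ranged. Since $\sum_j{\rm Var}\,U_j\le K\sum_{jk}|G_{jk}|^2$, Eq.~(\ref{h}) gives
\begin{equation}
h\le\frac{\Lambda^2K}{4D}.
\label{hK}
\end{equation}

Write $\omega=2\pi f^*$. We say that the oscillation survives to lag $t$ with amplitude $w$ if $|\dot g|\ge w\omega$ at some lag not smaller than $t$; this is the peak slope of $w\cos\omega t$. Equations~(\ref{main}) and (\ref{hK}) then require
\begin{equation}
t\le\frac{B\Lambda^2}{2Dw^2\omega^2}\,K+\frac{0.6\sqrt B}{w\omega},\qquad B=(1+Q^2)(1+\kappa).
\label{law}
\end{equation}
For Gaussian fluctuations and $Q\simeq\omega/D\gg1$, this becomes
\[
Dt\lesssim\frac{2}{w^2}\left(\frac{\Lambda}{D}\right)^2K+\frac{1.2}{w},
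\]
where $1/D$ is the coherence time of an isolated cell. For all the references treated above, then, spatially uncorrelated sources give a survival time that remains bounded as $A\to\infty$ at fixed $\kappa$ and $\Lambda$. Conversely, a long survival time forces a proportionally large peak in the structure factor.

It remains to explain how $K$ can be large while $\sigma_P^2\propto A$. Consider an $L\times L$ array of cells, $N=L^2$, with $P=\sum_j\cos\theta_j$ and
\begin{equation}
F_j=\omega+\frac JN\sum_k\sin(\theta_k-\alpha_k-\theta_j+\alpha_j),\qquad\alpha_j=2\pi x_j/\ell .
\label{model}
\end{equation}
Here $x_j$ is the column of cell $j$, $\ell\ge3$ is an integer, and $J>0$. The coupling is a large-scale flow with $S_k=e^{i\theta_k}$, $G_{jk}=e^{i(\alpha_j-\alpha_k)}/N$ and $\Lambda=J$. It favors a wave of defect creation with wavelength $\ell$. The reference consists of free phases, so $Q=\omega/D$.

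In the variables $\varphi_j=\theta_j-\alpha_j-\omega t$ this is the well-known mean-field rotator, or noisy Kuramoto, model \cite{kura84,bert10}. It obeys detailed balance with
\[
\rho\propto\exp\left(\frac{J|Z|^2}{2DN}\right),\qquad Z=\sum_je^{i\varphi_j}.
\]
Because $b=D\nabla\ln\rho$ has zero mean, every cell completes on average one cycle in the time $2\pi/\omega$. We identify this time with the defect lifetime.

The static properties follow from a Gaussian transformation. It represents $\rho$ as a mixture of independent phases with densities proportional to $\exp[{\rm Re}(\bar ye^{i\varphi})]$, where the complex field $y$ has weight $\exp\{-N[D|y|^2/2J-\ln I_0(|y|)]\}$ and $I_n$ is the modified Bessel function. Hence the pair correlation $c=\langle\cos(\varphi_1-\varphi_2)\rangle$ is the mean of $(I_1/I_0)^2$ and is nonnegative, and
\[
K=1+(N-1)c=\langle|Z|^2\rangle/N .
\]
By Laplace's method, $K$ stays bounded for $J<2D$. For $J>2D$ one has $|Z|/N\to m$ in probability and $K/N\to m^2$, where $m$ is the positive root of $m=I_1(Jm/D)/I_0(Jm/D)$.

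The dynamics can be bounded at every $N$. Under detailed balance the autocorrelation of a function $\zeta(\varphi)$ is a positive mixture of decaying exponentials, whose mean rate is $D\langle|\nabla\zeta|^2\rangle/\langle|\zeta|^2\rangle$. Jensen's inequality gives
\begin{equation}
\langle\bar\zeta(0)\zeta(t)\rangle\ge\langle|\zeta|^2\rangle\exp\bigl(-Dt\,\langle|\nabla\zeta|^2\rangle/\langle|\zeta|^2\rangle\bigr).
\label{jensen}
\end{equation}
For $\zeta=Z$ the rate is $D/K$. Now $P={\rm Re}(e^{i\omega t}\sum_je^{i\alpha_j}e^{i\varphi_j})$. The sum equals $Z\sum_je^{i\alpha_j}/N$ plus a remainder whose average over permutations of the cells is zero. The dynamics of $\varphi$ is permutation symmetric, so these two parts are uncorrelated at all lags, and the autocorrelation of the remainder is nonnegative. Using also the symmetry under a common rotation of all phases, we find
\begin{equation}
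\sigma_P^2=\frac N2\,[1+c(\chi-1)],\qquad g(t)=E(t)\cos\omega t,\qquad E(t)\ge w_0\,e^{-Dt/K},
\label{exact}
\end{equation}
where
\[
\chi=\frac1N\Bigl|\sum_je^{i\alpha_j}\Bigr|^2=\frac{\sin^2(\pi L/\ell)}{\sin^2(\pi/\ell)},\qquad
w_0=\frac{\chi K/N}{1+c(\chi-1)} .
\]

The factor $\chi$ is bounded as $L$ grows. Complete wavelengths cancel in $P$, and the remaining strip at the edge contributes an amplitude proportional to $L\propto\sqrt A$, just as independent sources would. When $L$ exceeds a multiple of $\ell$ by one, $\chi=1$ and $\sigma_P^2=N/2$ at every coupling, which is exactly the value for independent cells. Yet for $J>2D$ the oscillation survives, with any amplitude below $m^2$, for a time at least proportional to $K/D\simeq m^2N/D$. Its frequency is exactly the defect cycling rate.

The distribution of $P$ hides the order almost as well. Given $y$, $P$ is a sum of independent bounded terms with variance $N(1-m^2)/2$ to leading order, and its mean is sinusoidal in $\arg y$. Hence $\kappa\to3-\frac32w_0^2$ as $N\to\infty$ at fixed $\chi$. For $w_0=0.2$ this is $2.94$. Since $\kappa$ stays bounded, Eq.~(\ref{law}) supplies a matching upper limit on the survival time, and its linear dependence on $K$ cannot be improved.

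The same model shows that the constant in Eq.~(\ref{sharp}) is optimal. Integration by parts gives the exact value
\begin{equation}
h=-\tfrac14\langle\nabla\cdot b\rangle=\tfrac14J(K-1).
\label{hexact}
\end{equation}
Let $J>2D$ and $\Theta=\arg Z$. Since $b_j=-(J|Z|/N)\sin(\varphi_j-\Theta)$, comparison of Eqs.~(\ref{h}) and (\ref{hexact}) shows that $\langle\sin^2(\varphi_j-\Theta)\rangle\to D/J$. Take $z=e^{i(\Theta+\omega t)}$, which is a function of the $\theta_j$, and cut it off smoothly to zero where $|Z|/N<m/2$. Outside that region $|\nabla z|^2=\sum_j\cos^2(\varphi_j-\Theta)/|Z|^2$. The region has vanishing probability and $N|\nabla z|^2$ is uniformly bounded, so
\[
C(0)\to1,\qquad N\Gamma\to D(1-D/J)/m^2,\qquad4h\Gamma\to D(J-D).
\]
Moreover $C(t)$ is $e^{i\omega t}$ times a real function, so $|\dot C|\ge\omega|C|$, and Eq.~(\ref{jensen}) gives $\int_0^\infty|\dot C|^2dt\ge\omega^2C(0)^3/2\Gamma$. As $N\to\infty$, the ratio of the left to the right side of Eq.~(\ref{sharp}) is therefore at least
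\[
\frac{\omega^2}{\omega^2+D^2}\;\frac{D}{J-D},
\]
which tends to one as $J\to2D$ and $\omega/D\to\infty$.

That coherence grows with the number of participating units is familiar from the laser \cite{schaw58} and from particular models of coupled oscillators \cite{need01,bert14,fruch26}. General bounds have instead been sought in terms of the entropy production rate $\Sigma$. Oberreiter, Seifert and Barato \cite{ober22} conjectured that $\Sigma\ge\omega^2/\gamma$ for a slowest mode with frequency $\omega$ and damping rate $\gamma$. This holds for weakly noisy limit cycles \cite{sant25,naga25} but fails in general \cite{shir26}. Valid forms at finite noise involve the shape of the mode \cite{gu26,zheng26}. Our use of the Schwarz inequality follows the derivations of such bounds \cite{dech18}; the new step is Eq.~(\ref{speed}), which allows an irreversible reference.

The dissipation bound corresponds to one choice of reference, $F^0=D\nabla\ln\rho$, for which $Q=0$ and $4h=\Sigma$. For an eigenfunction $z$ of ${\cal L}$ with $\max|z|=1$, Eq.~(\ref{sharp}) then gives $\Sigma\ge\langle|z|^2\rangle\,\omega^2/\gamma$ to leading order in $\gamma/\omega$, a relation of the kind found in Refs.~\cite{gu26,zheng26}. Other choices can be much better. In the model (\ref{model}), $\Sigma=N\omega^2/D$ at every coupling, so dissipation does not register whether the cells are ordered. With the free reference, $\Sigma$ is replaced by $4(1+Q^2)h=(1+\omega^2/D^2)J(K-1)$. For $J<2D$ this is smaller by a factor of order $N$.

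The application to EC has limits. We have not derived Eq.~(\ref{sde}) or Eq.~(\ref{model}) from nematodynamics, and we do not address the dependence of $f^*$ on voltage and thickness. For strong short-range forces Eqs.~(\ref{main}) and (\ref{sharp}) remain valid, but we have no general proof that $Q$ stays bounded. We have also taken the flow to follow its sources without delay, so Villermaux's delay model of Rayleigh-B\'enard convection \cite{viller95}, invoked in Ref.~\cite{toth03}, is not covered. Neglecting the inertia of the flow is reasonable in EC, where the viscous time of a $50\,\mu$m layer is below a millisecond. Finally, $w$ refers to the true autocorrelation. An estimate from a finite record keeps oscillating at the level of its sampling error \cite{bart46}, and $w$ must exceed that level.

Within these limits the conclusion can be tested. Equation~(\ref{law}) permits long persistence at small $K$ only if the cells are already very precise clocks without the fluctuating flow, or if $\Lambda\gg D$. The damping seen in Ref.~\cite{narumi16} argues against the first possibility. At moderate coupling, therefore, single video frames should show a large peak in the structure factor of the sources of the flow, possibly at nonzero wave number. If the order is a plane wave, the persistent part of $P$ should vary with electrode width through $\chi$, and its lifetime should grow as $A$. The model also suggests why local and global signals differ. The collective variable $Z$ carries a fraction $K/N$ of the variance of one cell, but a fraction $w_0$ of that of $P$, which for weak locking is larger by a factor of about $\chi$.

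In conclusion, we have bounded the persistence of a global oscillation by the relative entropy rate to a reference dynamics, which may itself be far from equilibrium. The bound has an optimal constant in its integrated form and, unlike the dissipation bounds, stays finite for arbitrarily large uncorrelated samples. For noisy defect cells coupled by a large-scale flow, the survival time can grow at most linearly with the spatial correlation of the cells, and linear growth is attained. Neither $\sigma_P^2\propto A$ nor a nearly Gaussian distribution of $P$ shows that this correlation is absent.

\end{document}
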